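\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture (E)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
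\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\Qp}{\overline{\Q}_p}\newcommand{\Zp}{\overline{\Z}_p}
\newcommand{\tL}{\widetilde L}

\begin{document}
\title{The local-to-global principle for zero-cycles on self products of CM elliptic curves over abelian extensions of CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over a number field $L$, with complex multiplication by the ring of integers of $K\subset L$. The Brauer group is conjectured to account for every failure of Weak Approximation in the Albanese kernel of $E\times E$. We prove the $p$-part of this conjecture for every odd prime $p$ that splits in $K$, whenever $L(E[p])$ lies in an abelian extension of a CM field. We also prove it for the odd inert primes if, in addition, $L$ is Galois over a totally real field. Assuming finiteness of Tate--Shafarevich groups, the condition involving CM fields can be dropped. The global zero-cycles are built from Heegner points over anticyclotomic $p$-extensions.
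\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective geometrically connected variety over a totally imaginary number field $L$. Write $\CH_{0,\A}(X)=\prod_w\CH_0(X_{L_w})$, where $w$ runs over the finite places. Evaluation of Brauer classes and global reciprocity give a complex
\begin{equation}\label{eq:CH}
\varprojlim_n\CH_0(X)/n\xrightarrow{\ \Delta\ }\varprojlim_n\CH_{0,\A}(X)/n\xrightarrow{\ \varepsilon\ }\Hom(\Br(X),\Q/\Z).
\end{equation}
The following prediction originates with Colliot-Th\'el\`ene, Sansuc, Kato and Saito; see \cite{CT95,Wit12}.

\begin{conj}
The complex \eqref{eq:CH} is exact.
\end{conj}

For curves this follows from finiteness of the Tate--Shafarevich group \cite{CT99}. For a product of two elliptic curves, the same finiteness reduces it to its restriction to the Albanese kernel $F^2(X)$ \cite[Proposition 5.6]{GH21}. One prime at a time, the problem is then to prove exactness of
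\begin{equation}\label{eq:F2}
\varprojlim_nF^2(X)/p^n\xrightarrow{\ \Delta\ }\varprojlim_nF^2_{\A}(X)/p^n\xrightarrow{\ \varepsilon\ }\Hom(\Br(X),\Q/\Z).
\end{equation}

We study $X=E\times E$, where $E/L$ has complex multiplication by the ring of integers $\cO_K$ of an imaginary quadratic field $K\subset L$. Cases with non-zero middle term were found by Gazaki and Koutsianas \cite{GK24} and by Wills \cite{Wil25}; see \cite{GL24} for related results on Kummer surfaces. In \cite{GK24,Wil25} the field $K$ has class number one, $E$ is defined over $K$, and $p=\pi\bar\pi$ is a split prime dividing $|\bar E(\F_p)|$. It is also assumed that $E(K)$ contains a point pairing non-trivially with $E[\pi]$ at $\pi$. The conclusion is that \eqref{eq:F2} is exact for $L=K(E[\pi])$ and, by the main theorem of \cite{Wil25}, for infinitely many quadratic extensions of this field. There the middle term has order $p$ or $p^2$, and $\varepsilon=0$.

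We remove all of these assumptions, and we treat every field in a much larger class.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $K$ be any imaginary quadratic field, and let $E$ be an elliptic curve over a number field $L\supset K$ with complex multiplication by $\cO_K$. Let $p$ be an odd prime unramified in $K$. If $p$ is inert, assume that $L$ is Galois over some totally real subfield. Suppose that
\begin{itemize}
\item[\rm(A)] $L$ is contained in an abelian extension of a CM field, and so is $L(E[p])$ if $j(E)\in\{0,1728\}$.
\end{itemize}
Then \eqref{eq:F2} is exact for $X=E\times E$. The cokernel of $\Delta$ is finite, and it is non-zero if and only if $\Gal(\bar L/L)$ acts on $E[p]$ by scalars.
\end{theorem}

This result is unconditional. Condition (A) holds whenever $E$ is defined over a CM field $M\supset K$ and $L/M$ is abelian. In particular it holds for all the fields in the main theorem of \cite{Wil25}. The middle term can be arbitrarily large, and the Brauer--Manin obstruction can be non-trivial (Example \ref{ex}). No hypothesis of good reduction is made. At inert primes the reduction is potentially supersingular. For supersingular curves the local Galois symbol need not be injective \cite{Hir26}, and our proof does not require it to be.

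For general base fields we have a conditional result.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:B}
Theorem \ref{thm:A} remains true with {\rm(A)} replaced by
\begin{itemize}
\item[\rm(B)] the group $\Sha(E/L')\{p\}$ is finite for every finite extension $L'/L$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:E}
In the situation of either theorem, suppose that $\Sha(E/L)\{p\}$ is finite. Then the $p$-part of Conjecture {\rm(E)} holds for $E\times E$. If $p$ splits in $K$, this statement and the exactness of \eqref{eq:F2} in both theorems extend to $X=E^d$ for all $d\ge2$.
\end{corollary}

Thus finiteness of Tate--Shafarevich groups implies Conjecture (E) at every odd split prime, for all powers of $E$, over every number field containing $K$. We do not treat $p=2$ or the primes that ramify in $K$; see Remark \ref{rmk}.

The cycles in \cite{GK24,Wil25} pair a torsion point with a point of infinite order. Ours pair two points of infinite order, defined over an auxiliary abelian $p$-extension with group $\Gamma$. We choose the ramified primes of this extension so that two Selmer groups are generated by classes with prescribed localizations $P$ and $Q$ at $p$. If the Mordell--Weil groups over the extension have nearly the largest rank that these Selmer groups allow, then a dimension count over the group ring of $\Gamma$ shows that the local symbol $\{P,Q\}$ is global. Under (A) the rank comes from Heegner points, and under (B) it comes from parity.

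Several ingredients are borrowed. The modification of Selmer groups at auxiliary primes follows Kolyvagin \cite{Kol90} and Mazur--Rubin \cite{MR04,MR07}. Shrinking the Selmer groups of two simultaneous twists is the strategy of Skorobogatov and Swinnerton-Dyer \cite{SSD05}, which is applied to zero-cycles of degree one in \cite{CTSS26}. The use of an auxiliary Hecke character to obtain Heegner points on a CM abelian variety is from \cite{BDP12,BD20}. Propagating non-vanishing by congruences at tame primes is in the spirit of \cite{KN23}. Turning local zero-cycles into local points by a field extension is an idea used in \cite{Lia13}.

Section \ref{sec:2} restates the problem as the uniqueness of certain reciprocity laws, and Section \ref{sec:3} reduces it to a statement modulo $p$. Section \ref{sec:4} contains the Selmer group argument and the dimension count. Section \ref{sec:5} constructs the points, and Section \ref{sec:6} completes the proofs.

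\subsection{Notation}
\begin{itemize}
\item Throughout, $p$ is odd and unramified in $K$, so $p\nmid|\cO_K^\times|$. We write $\fp$ for a prime of $K$ above $p$, and $\F_\fp=\cO_K/\fp$. The action of $\cO_K$ on $E$ is normalized by its action on the Lie algebra.
\item For an abelian group $A$ we put $A/n=A/nA$, and $A\{p\}$ is the $p$-primary torsion.
\item Number fields lie in $\overline\Q\subset\mathbb C$, and $c$ is complex conjugation. We write $G_k$ for the absolute Galois group of $k$, and $\chi^c(g)=\chi(cgc)$. The ray class field of $K$ modulo $m$ is $K(m)$.
\item An embedding $\overline\Q\to\Qp$ inducing $\fp$ identifies algebraic Hecke characters with $p$-adic Galois characters. Characters of order prime to $p$ are identified with their reductions.
\end{itemize}

\section{Reduction to Somekawa \texorpdfstring{$K$}{K}-groups}\label{sec:2}

\subsection{Symbols}

For a field $k\supset L$, the Somekawa group $K_2(k;E)$ is generated by symbols $\{P,Q\}_{k'/k}$, with $k'/k$ finite and $P,Q\in E(k')$. They are biadditive and satisfy the projection formula and Weil reciprocity. Sending a symbol to the push-forward of $[P,Q]-[P,0]-[0,Q]+[0,0]$ identifies $K_2(k;E)$ with $F^2(X_k)$ \cite[Corollary 2.4.1]{RS00}.

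\begin{lemma}\label{lem:alt}
We have $\{P,Q\}=-\{Q,P\}$ and $\{\alpha P,Q\}=\{P,\alpha Q\}$ for $\alpha\in\cO_K$. Thus symbols in $K_2(k;E)/p$ are $\cO_K$-bilinear and alternating. If $w\nmid p$, then $K_2(L_w;E)/p=0$.
\end{lemma}
\begin{proof}
(Cf.\ \cite{Gaz22} for $\alpha=1$.) Apply Weil reciprocity to the principal divisor $[P+Q]-[P]-[Q]+[0]$ and the maps $1,\alpha:E\to E$. This gives $\{P,\alpha Q\}+\{Q,\alpha P\}=0$, and both identities follow. If $k'/L_w$ is finite and $w\nmid p$, then $E(k')/p=E(k')\{p\}/p$ is a cyclic $\cO_K$-module. An alternating form on it vanishes.
\end{proof}

The middle term of \eqref{eq:F2} is therefore the $p$-adic completion of
\[
\cD(L)=\bigoplus_{w\mid p}K_2(L_w;E).
\]

\subsection{Reciprocity laws}

Let $\cR(L)$ be the group of homomorphisms $\cD(L)\to\Q_p/\Z_p$ of finite order that vanish on the image of $K_2(L;E)$. For $L'/L$ finite, composition with the norm gives a map $\cR(L)\to\cR(L')$.

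Let $T$ be the $p$-adic Tate module of $E$, and put
\[
\cB(L)=\Hom_{G_L}(T\otimes_{\cO_K\otimes\Z_p}T,\ \mu_{p^\infty}).
\]
The group $G_L$ acts on $T$ by a character $\rho$ with open image in $(\cO_K\otimes\Z_p)^\times$, and on $\mu_{p^\infty}$ by $\rho\bar\rho$. Hence $\cB(L)$ is finite. It is non-zero exactly when $\rho\equiv\bar\rho\pmod p$, that is, when $G_L$ acts on $E[p]$ by scalars.

Let $b\in\cB(L)[p^n]$, and let $t\in H^1(E,E[p^n])$ be the class of the torsor $[p^n]:E\to E$. As in \cite{SZ12}, the class $b_*(\mathrm{pr}_1^*t\cup\mathrm{pr}_2^*t)$ defines an element of $\Br(X)$. Its value on a local symbol $\{P,Q\}_{k/L_w}$ is $\inv_k b_*(\delta P\cup\delta Q)$, where $\delta$ is the Kummer map. By global reciprocity and Lemma \ref{lem:alt} we obtain a homomorphism
\[
\beta_L:\cB(L)\to\cR(L).
\]
It is compatible with extension of $L$ and with Galois actions.

\begin{proposition}\label{prop:laws}
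If $\beta_L$ is bijective, then \eqref{eq:F2} is exact and the cokernel of $\Delta$ is the dual $\cB(L)^\vee$.
\end{proposition}
\begin{proof}
The map $\cD(L)\to\cB(L)^\vee$ is onto because $\beta_L$ is injective. Let $Z$ be its kernel, and let $I\subset Z$ be the image of $K_2(L;E)$. The group $\cD(L)/(I+pZ)$ is killed by a power of $p$. Its characters therefore lie in $\cR(L)$, and so they vanish on $Z$. Hence $Z=I+pZ$, and $K_2(L;E)\to Z$ is surjective on $p$-adic completions. Since $Z$ has finite $p$-power index, its completion is the kernel of $\varprojlim\cD(L)/p^n\to\cB(L)^\vee$. This kernel contains $\ker\varepsilon$.
\end{proof}

\section{The adelic Albanese kernel completed at \texorpdfstring{$p$}{p}}\label{sec:3}

\subsection{Local Kummer images}

Let $k$ be a finite extension of $L_w$, where $w\mid p$, with $E[p]\subset E(k)$. Fix an isomorphism $\mu_p\cong\F_p$. Let $\kappa$ be a finite field and $\iota:\cO_K\to\kappa$ a homomorphism with kernel $\fp$. Cup product is a perfect alternating $\kappa$-valued form on $H^1(k,\kappa)$. A basis of the line $E[p]\otimes_\iota\kappa$ gives an injective Kummer map
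\[
\delta:E(k)\otimes_\iota\kappa\to H^1(k,\kappa).
\]
Its image $\cK_\iota(k)$ does not depend on the basis. The Weil pairing pairs the $\iota$-line of $E[p]\otimes_{\F_p}\kappa$ with the $\bar\iota$-line. So local Tate duality for $E$ says that
\begin{equation}\label{eq:tate}
\cK_\iota(k)^\perp=\cK_{\bar\iota}(k).
\end{equation}

\begin{lemma}\label{lem:nondeg}
If $w\mid\fp$ and $E$ has good reduction over $k$, then $\cK_\iota(k)$ is not isotropic.
\end{lemma}
\begin{proof}
We may take $\kappa=\F_\fp$. Suppose that $p$ splits. Over $\cO_k$ we have $E[\bar\fp]\cong\Z/p$ and $E[\fp]\cong\mu_p$. The flat Kummer sequence and Lang's theorem give
\begin{equation}\label{eq:ord}
E(k)/\fp\cong\cO_k^\times/p,\qquad E(k)/\bar\fp\cong\Z/p.
\end{equation}
Thus $\cK_\iota(k)$ is a hyperplane in a symplectic space of dimension $[k:\Q_p]+2>2$.

Suppose that $p$ is inert and that $\cK_\iota(k)$ is isotropic. By \eqref{eq:tate} it is stable under $\Gal(\F_{p^2}/\F_p)$, so it is spanned by $\F_p$-valued characters. Hence the $\cO_K$-module $E(k)/p=\widehat E(\mathfrak m_k)/p$ is generated by points $P$ of the formal group with $[k(p^{-1}P):k]\le p$. This module surjects onto $\mathfrak m_k/\mathfrak m_k^2$, so one such $P$ has a uniformizer $z$ as its parameter. But $\widehat E$ has height two, so the Weierstrass polynomial of $[p](Z)-z$ is Eisenstein of degree $p^2$. This is a contradiction.
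\end{proof}

When $E[p]\subset E(L)$, we fix the bases globally. Summing $\{P,Q\}\mapsto\inv(\delta P\cup\delta Q)$ over the places above $p$ then defines an $\F_\fp$-linear map
\[
h=h_\fp:\cD(L)/\fp\to\F_\fp .
\]
It is surjective by Lemma \ref{lem:nondeg}. On $\cB(L)[p]=\bigoplus_\fp\Hom(\F_\fp,\F_p)$, the map $\beta_L$ is composition with the $h_\fp$. It follows, by passing to $L(E[p])$, that \emph{$\beta_L$ is injective for every $L$}.

\begin{lemma}\label{lem:norm}
Suppose that $p$ splits in $K$ and $w\mid p$. For all finite extensions $k'/k/L_w$, the norm $K_2(k';E)/p\to K_2(k;E)/p$ is surjective.
\end{lemma}
\begin{proof}
Norms of degree prime to $p$ are surjective, and we may enlarge $k'$. So we may assume that $E$ has good reduction and rational $p$-torsion over $k$, and that $k'/k$ is a Galois $p$-extension. By induction we may take $k'/k$ cyclic of degree $p$.

Let $k_1/k$ be finite. The norm from $k_1k'$ to $k_1$ has cyclic cokernel on units. By \eqref{eq:ord}, its cokernel on $E/p$ is a cyclic $\cO_K$-module. Lemma \ref{lem:alt} and the projection formula now show that every symbol $\{P,Q\}_{k_1/k}$ is a norm from $k_1k'$ modulo $p$.
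\end{proof}

\subsection{Reduction to a statement modulo \texorpdfstring{$p$}{p}}

Choose a character $\epsilon$ of $\widehat{\cO}_K^\times$ that equals $u\mapsto u^{-1}$ on $\cO_K^\times$ and equals the Dirichlet character of $K$ on $\widehat\Z^\times$. Discarding its $p$-part, we may assume that its order is prime to $p$. Fix a Hecke character $\psi$ of $K$ with $\psi((\alpha))=\epsilon(\alpha)\alpha$. For $M\supset K$ put $\psi_M=\psi\circ\mathrm N_{M/K}$.

\begin{definition}
The field $L$ is \emph{admissible} if it is Galois over a totally real subfield, it contains $\sqrt{-1}$, we have $E[p]\subset E(L)$, and the Hecke character of $E/L$ is $\psi_L$.
\end{definition}

The next theorem is proved in Section \ref{sec:6}.

\begin{theorem}\label{thm:modp}
If $L$ is admissible and satisfies {\rm(A)} or {\rm(B)}, then for each $\fp\mid p$ the sequence
\[
K_2(L;E)\longrightarrow\cD(L)/\fp\xrightarrow{\ h\ }\F_\fp
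\]
is exact.
\end{theorem}

\begin{proposition}\label{prop:reduce}
Theorem \ref{thm:modp} implies that $\beta_L$ is bijective under the hypotheses of Theorem \ref{thm:A} or Theorem \ref{thm:B}.
\end{proposition}
\begin{proof}
\emph{Descent.} Let $L'/L$ be Galois, and suppose that $\cR(L)\to\cR(L')$ is injective. If $\phi\in\cR(L)$ maps to $\beta_{L'}(b)$, then $b$ is Galois invariant because $\beta_{L'}$ is injective. Hence $\phi=\beta_L(b)$. The injectivity assumption holds if $p\nmid[L':L]$. By Lemma \ref{lem:norm} it always holds if $p$ splits.

\emph{Reduction to admissible fields.} Suppose first that (A) holds and $j(E)\ne0,1728$. The extension $LK(p)/L$ has degree prime to $p$, so we may assume that $L\supset K(p)$. Then $\rho\equiv\pm1\pmod p$, and a quadratic twist of $E$ has rational $p$-torsion. The automorphism $(-1,-1)$ of $X$ acts trivially on symbols. So a quadratic twist does not change $K_2(-;E)[1/2]$, nor $\cB$, $\cR$ and $\beta$. Under (A) we may therefore always assume that $L(E[p])$ lies in an abelian extension of a CM field.

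Put $L_1=L(E[p],\sqrt{-1})$. The Hecke character of $E/L_1$ sends almost every prime $\mathfrak Q$ to the unique generator $\alpha\equiv1\pmod p$ of $\mathrm N_{L_1/K}\mathfrak Q$. So it differs from $\psi_{L_1}$ by the character $\mathfrak Q\mapsto\epsilon(\alpha)$. This character cuts out a field $L_2\subset L_1K^{\rm ab}$, which is abelian of degree prime to $p$ over $L$. Let $L'$ be the Galois closure of $L_2$ over $\Q$ if $p$ splits, and over the given totally real subfield if $p$ is inert. In the second case $p\nmid[L':L]$. The field $L'$ is admissible and inherits (A) or (B). By descent we may replace $L$ with $L'$.

\emph{Induction.} Each field $L_n=L(E[p^n])=LK(p^n)$ is now admissible and satisfies (A) or (B). Theorem \ref{thm:modp} gives $\cR(L_n)[p]=\beta(\cB(L_n)[p])$. Hence the maps $\cR(L_n)\to\cR(L_m)$ are injective on $p$-torsion, and so they are injective.

We show that every $\phi\in\cR(L_n)$ lies in the image of $\beta$, by induction on its order. Write $p\phi=\beta(b)$. For large $m$ we have $b=pb'$ with $b'\in\cB(L_m)$. Over $L_m$ the element $\phi-\beta(b')$ is killed by $p$, so it lies in the image of $\beta$. Descent from $L_m$ to $L_n$ finishes the proof.
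\end{proof}

\section{Symbols with prescribed localizations}\label{sec:4}

Let $F\subset\mathbb R$ be a number field and $M=FK$. An abelian extension of $M$ is \emph{anticyclotomic} if it is Galois over $F$ and $c$ acts on its group by inversion. Equivalently, its characters are trivial on $\A_F^\times$. We call these characters anticyclotomic too.

\begin{setting}\label{set}
\begin{enumerate}
\item[(i)] We have $\mu_{4p}\subset M$, and $L/M$ is anticyclotomic with group $G$. The extension $L/F$ is unramified at all finite places and splits completely above $p$. Moreover $E[p]\subset E(L)$, and $E/L$ has Hecke character $\psi_L$.
\item[(ii)] The character $\nu:G_M\to\kappa^\times$ is anticyclotomic and trivial on the decomposition groups above $p$. The finite field $\kappa$ is generated by $\nu(G_L)$. It contains $\F_{p^2}$ and the values of all characters $G\to\overline\F_p^\times$. On $G_L$ we have $\nu^{-1}\ne\nu^{p^j}$ for all $j\geq0$.
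\end{enumerate}
\end{setting}

Since $E[p]$ is rational, $E$ has good reduction away from $p$. Let $\tL/L$ be the extension cut out by $\nu$. Let $S$ be a finite set of places of $F$ containing those above $p\infty$, large enough that $\cO_{M,S}$ is principal. Once $\nu$ is chosen, we add to $S$ the places that ramify in $\tL$. We write $q_\ell$ for the norm of a prime $\ell$ of $F$.

\begin{lemma}\label{lem:cft}
Suppose that $\ell\notin S$ is unramified in $M(\mu_m,\sqrt[m]{\cO_{M,S}^\times})$, with Frobenius $c$. Then $M$ has a cyclic anticyclotomic extension of degree $m$ that is totally ramified at $\ell$, unramified elsewhere, and completely split above $S$.
\end{lemma}
\begin{proof}
The prime $\ell$ is inert in $M$, we have $m\mid q_\ell+1$, and the $S$-units of $M$ are $m$-th powers modulo $\ell$. So $(\cO_M/\ell)^\times/\cO_{M,S}^\times(\cO_F/\ell)^\times$ has a cyclic quotient of order $m$. Class field theory gives the extension.
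\end{proof}

In particular, if (i) holds then a character as in (ii) exists. Take $m=p^f-1$, with $f$ even and sufficiently divisible, and take a faithful character of the resulting extension. We denote such a character by $\nu_0$.

\begin{definition}
A pair $P,Q\in\prod_{w\mid p}E(L_w)$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(a)] The places $w$ with $(P_w,Q_w)\ne(0,0)$ lie over distinct places of $M$.
\item[(b)] The element $\{P,Q\}=(\{P_w,Q_w\}_{L_w/L_w})_w$ of $\cD(L)/\fp$ is killed by $h$.
\item[(c)] Neither $h(\{P,-\})$ nor $h(\{-,Q\})$ vanishes on $\prod_{w\mid p}E(L_w)$.
\end{enumerate}
\end{definition}

For the rest of this section we work in Setting \ref{set} and fix a good pair. We say that $\{P,Q\}$ is \emph{global} if it lies in the image of $K_2(L;E)$ in $\cD(L)/\fp$.

\subsection{Selmer groups}

Put $R=\kappa[G]$. For a place $v$ of $F$, define the $R$-modules
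\[
H=H^1(L,\kappa(\nu)),\qquad H_v=\bigoplus_{w\mid v}H^1(L_w,\kappa(\nu)),\qquad H_p=\bigoplus_{v\mid p}H_v.
\]
Conjugation by $c$ exchanges $\nu$ and $\nu^{-1}$, so we may set
\[
\langle x,y\rangle_v=\sum_{w\mid v}\inv_w(x\cup cy)\in\kappa,\qquad [x,y]_v=\sum_{\sigma\in G}\langle\sigma x,y\rangle_v\,\sigma^{-1}\in R.
\]
The element $c$ inverts both $\mu_p$ and $G$. Hence these perfect pairings are symmetric, and the second is $R$-bilinear. On global classes their sum over all $v$ is zero. For $v\nmid p$, the unramified classes are their own annihilator. If $w\nmid p$ and $\nu$ is non-trivial on $G_{L_w}$, then $H^1(L_w,\kappa(\nu^{\pm1}))=0$.

Fix a place of $\tL$ over each $w\mid p$. This trivializes $\kappa(\nu^{\pm1})$ at $w$. We get Kummer maps $\delta^\pm$ from
\[
V=\bigoplus_{w\mid p}E(L_w)\otimes_{\cO_K}\kappa
\]
to $\bigoplus_{w\mid p}H^1(L_w,\kappa(\nu^{\pm1}))$. Inside $H_p$, put
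\[
\cL^+=\delta^+V,\qquad\cL^-=c\,\delta^-V,\qquad x^+=\delta^+P,\qquad x^-=c\,\delta^-Q.
\]

\begin{lemma}\label{lem:lag}
Each $\cL^\pm$ is an $R$-submodule equal to its own annihilator. We have $[x^+,x^-]_p=0$, and there are $y^\mp\in\cL^\mp$ with $[x^\pm,y^\mp]_p=1$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Gal(L/F)$. The geometric homomorphisms $E^\sigma\to E$ form an invertible $\cO_K$-module. The group $G_L$ acts on it through $\cO_K^\times$ and trivially modulo $p$, hence trivially. So $E^\sigma$ and $E$ are related by an $L$-isogeny of degree prime to $p$. It follows that $\sigma\cK_\iota(L_w)=\cK_\iota(L_{\sigma w})$ for $\sigma\in G$. Using \eqref{eq:tate}, it also follows that
\begin{equation}\label{eq:cK}
c\,\cK_\iota(L_w)=\cK_{\bar\iota}(L_{cw})=\cK_\iota(L_{cw})^\perp .
\end{equation}
This proves the first assertion. The pairing $\langle\delta^+u,c\,\delta^-u'\rangle_p$ equals $h(\{u,u'\})$, and $G$ acts freely on the places above $p$. The other assertions now follow from (a), (b) and (c), on taking $y^\mp$ supported at a single place.
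\end{proof}

A \emph{Kolyvagin prime} is a prime $\ell\notin S$ of $F$, together with a Frobenius element $\Fr_\ell\in G_F$ that acts on $\tL$ as $c$. Such a prime is inert in $M$, and it splits completely in $\tL/M$. A class in $H_\ell$ is \emph{transverse} if it dies after adjoining a $p$-th root of a uniformizer of $F_\ell$. The choice of uniformizer is irrelevant, as $q_\ell\equiv-1\pmod p$. We have
\[
H_\ell=H_\ell^{\rm ur}\oplus H_\ell^{\rm tr}.
\]
The unramified and transverse summands are isotropic, free of rank one over $R$, and dual to each other.

Let $\fn$ be a product of distinct Kolyvagin primes. Let $\Sel(\fn)\subset H$ consist of the classes that are transverse at all $\ell\mid\fn$ and unramified outside $p\fn$. Put
\[
\Sel^\pm(\fn)=\{\xi\in\Sel(\fn):\xi_p\in\cL^\pm\}.
\]
A Kolyvagin prime $\ell\nmid\fn$ \emph{induces} the $\kappa$-linear form $a(\xi)=\xi(\Fr_\ell^2)$ on $\Sel(\fn)$. This form equals $\langle t,-\rangle_\ell$ for a generator $t$ of $H^{\rm tr}_\ell$. We have $\xi_\ell=0$ if and only if $a(R\xi)=0$.

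Let $\Omega=M^{\rm ab}(\sqrt[p^\infty]{\cO_{M,S}^\times})$, a Galois extension of $F$.

\begin{lemma}\label{lem:cheb}
For every linear form $a$ on $\Sel(\fn)$, the set
\[
U_a=\{g\in G_\Omega:\ \xi((cg)^2)=a(\xi)\text{ for all }\xi\in\Sel(\fn)\}
\]
is open and non-empty in $G_\Omega$.
\end{lemma}
\begin{proof}
Since $\mu_p\subset M$, the group $\Gal(\Omega/L)$ embeds in the product of an abelian group and a pro-$p$ group. So it has a central element on which $\nu\neq1$. Hence restriction to $G_\Omega$ is injective on $H$.

Let $\xi_1,\dots,\xi_s$ be a basis of $\Sel(\fn)$, and consider the homomorphism
\[
G_\Omega\to\kappa(\nu)^s\oplus\kappa(\nu^{-1})^s,\qquad g\mapsto\big((\xi_i(g))_i,(\xi_i(cgc))_i\big).
\]
It is $G_L$-equivariant. By (ii), $\kappa(\nu)$ and $\kappa(\nu^{-1})$ are non-isomorphic simple $\F_p[G_L]$-modules with endomorphism field $\kappa$. If the image were proper, the $\xi_i$ would be linearly dependent on $G_\Omega$. So the map is onto, and we conclude from $\xi((cg)^2)=\xi(cgc)+\xi(g)$.
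\end{proof}

For $g\in U_a$, Chebotarev's theorem gives infinitely many $\ell$ such that $\Fr_\ell$ agrees with $cg$ on any given finite Galois extension of $F$. When that extension is large enough, these are Kolyvagin primes inducing $a$.

\subsection{Prescribing the generators}

For $\theta:G\to\kappa^\times$, let $Y[\theta]$ be the $\theta$-eigenspace of an $R$-module $Y$. Put $s_\theta^\pm(\fn)=\dim_\kappa\Sel^\pm(\fn)[\theta]$.

\begin{lemma}\label{lem:step}
Let $\ell$ induce $a$ on $\Sel(\fn)$.
\begin{enumerate}
\item[\rm(1)] If $a=-\langle x,-\rangle_p$ with $x\in H_p$ and $[x,x]_p=0$, then some $\xi\in\Sel(\fn\ell)$ has $\xi_p=x$.
\item[\rm(2)] We have $s^\pm_\theta(\fn\ell)\le s^\pm_\theta(\fn)+1$. If $a$ is non-zero on $\Sel^\pm(\fn)[\theta]$, then $s^\pm_\theta(\fn\ell)=s^\pm_\theta(\fn)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $(x,t)\in H_p\oplus H_\ell$ is orthogonal to $\Sel(\fn)$. By Poitou--Tate duality \cite[Theorem 2.3.4]{MR04}, there is $\xi\in H$ with $\xi_p=x$ and $\xi_\ell=t+u$ for some $u\in H^{\rm ur}_\ell$, satisfying the conditions of $\Sel(\fn)$ at all other places. Reciprocity gives $0=[x,x]_p+2[t,u]_\ell$. Hence $u=0$.

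(2) The kernel of localization at $\ell$ is the same on $\Sel^\pm(\fn\ell)[\theta]$ as on $\Sel^\pm(\fn)[\theta]$. The spaces $H^{\rm tr}_\ell[\theta]$ and $H^{\rm ur}_\ell[\theta]$ are lines, which gives the inequality. Now let $\xi\in\Sel^\pm(\fn)[\theta]$ have $\xi_\ell\ne0$, and let $\xi'\in\Sel^\pm(\fn\ell)[\theta]$. We must show that $\xi'_\ell=0$.

By inflation and restriction, $H[\theta]=H^1(M,\kappa(\nu\theta^{-1}))$. The extension $L/M$ is unramified, and it is split above $p\fn\ell$. So $\xi$ and $\xi'$ satisfy the same local conditions over $M$ as over $L$. The local invariants of $\xi\cup c\xi'\in H^2(M,\kappa)$ thus vanish away from $\ell$, where above $p$ we use \eqref{eq:cK}. By reciprocity the invariant at $\ell$ vanishes too. This forces $\xi'_\ell=0$.
\end{proof}

\begin{proposition}\label{prop:sel}
One can successively prescribe linear forms $a_i$ on $\Sel(\ell_1\cdots\ell_{i-1})$ with the following property. However the primes $\ell_i$ inducing them are chosen, $\fn=\ell_1\cdots\ell_i$ satisfies, for all large $i$:
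\begin{enumerate}
\item[\rm(1)] there are $\xi^\pm\in\Sel^\pm(\fn)$ with $\xi^\pm_p=x^\pm$;
\item[\rm(2)] every $s^\pm_\theta(\fn)$ is $1$ or $2$, and each value $2$ becomes $1$ at the next step.
\end{enumerate}
If all the $s_\theta^\pm(\fn)$ equal $1$, then $\Sel^\pm(\fn)=R\xi^\pm$.
\end{proposition}
\begin{proof}
Take $a_1=-\langle x^+,-\rangle_p$ and $a_2=-\langle x^-,-\rangle_p$. Lemma \ref{lem:step}(1) produces $\xi^+$ and then $\xi^-$. The class $\xi^+$ survives the second step because $[x^+,x^-]_p=0$. All later forms will vanish on $Y=R\xi^++R\xi^-$, so (1) persists.

By Lemma \ref{lem:lag}, the module $Rx^\pm$ is free of rank one and meets $\cL^\mp$ trivially. Moreover
\[
\Sel^\pm(\fn)=R\xi^\pm\oplus C^\pm,\qquad C^\pm=\{\xi\in\Sel^\pm(\fn):[\xi,y^\mp]_p=0\},
\]
and $C^\pm\cap Y=0$. In each eigenspace of $\Sel(\fn)/Y$ we must control at most two subspaces. So there is a form that vanishes on $Y$ and is non-zero on every non-zero $C^\pm[\theta]$. We prescribe such a form at each step from the third on.

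We have $s^\pm_\theta=1+\dim C^\pm[\theta]$. By Lemma \ref{lem:step}(2), a value $s\ge2$ drops by one, and a value $1$ becomes $1$ or $2$. This proves (2). Finally, $C^\pm=0$ if all its eigenspaces vanish.
\end{proof}

\subsection{From points to zero-cycles}

An \emph{$\fn$-extension} is a finite anticyclotomic $p$-extension $N/M$, linearly disjoint from $\tL$, such that:
\begin{itemize}
\item the places above $p$ split completely;
\item each $\ell\mid\fn$ has ramification index $d_\ell>1$, and $E[pd_\ell]\subset E(L_w)$ for $w\mid\ell$;
\item at each place $w$ of $L$ over any other ramified prime, $\nu$ is non-trivial on $G_{L_w}$.
\end{itemize}
Put $\Gamma=\Gal(N/M)$ and $\cO=W(\kappa)$. Let $\cM^\pm$ be the submodule of $E(N\tL)\otimes_{\cO_K}\cO$ on which $\Gal(N\tL/NL)$ acts by $\nu^{\mp1}$, and which is killed by the trace of the inertia subgroup of $\Gamma$ at every $\ell\mid\fn$. The $\nu^{\mp1}$-eigenspace is a torsion-free direct summand, since $E[p]\subset E(L)$. The module $\cM^\pm$ is saturated in it. So the Kummer map embeds $W^\pm=\cM^\pm/p$ in $H^1(NL,\kappa(\nu^{\pm1}))$.

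\begin{lemma}\label{lem:socle}
The Kummer map, followed by $c$ for the minus sign, embeds $(W^\pm)^\Gamma$ in $\Sel^\pm(\fn)$. In particular, $\rk_\cO\cM^\pm\le|\Gamma|\dim_\kappa\Sel^\pm(\fn)$.
\end{lemma}
\begin{proof}
An invariant class descends uniquely to $L$, because $\nu$ is non-trivial on $G_{NL}$. The local conditions away from $\fn$ follow from the definition of an $\fn$-extension.

Let $\ell\mid\fn$. The characters of $\Gamma$ are trivial on $F_\ell^\times$. So the local extension is cyclic and totally ramified, and its first layer is generated by a $p$-th root of a uniformizer of $F_\ell$. Let $u\in\cM^\pm$. By the trace condition, the reduction of $u$ at any prime above $\ell$ is killed by $d_\ell$. It is therefore divisible by $p$, as $E[pd_\ell]$ is rational over the residue field. So the Kummer class of $u$ is locally trivial over $NL$, and a descended class is transverse.

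The last assertion holds because $\dim W\le|\Gamma|\dim W^\Gamma$ for every finite $\kappa[\Gamma]$-module $W$.
\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $\Sel^\pm(\fn)=R\xi^\pm$ with $\xi_p^\pm=x^\pm$. Suppose also that some $\fn$-extension satisfies, for both signs,
\begin{equation}\label{eq:rank}
\rk_\cO\cM^\pm>(|G|-\tfrac12)|\Gamma|.
\end{equation}
Then $\{P,Q\}$ is global.
\end{proposition}
\begin{proof}
Let $\phi$ be a linear form on $\cD(L)\otimes_{\cO_K}\kappa$ that vanishes on $K_2(L;E)$. It suffices to show that $\phi(\{P,Q\})=0$. Put
\[
V_N=\bigoplus_{w\mid p}E(N\otimes_ML_w)\otimes_{\cO_K}\kappa\cong V\otimes_\kappa\kappa[\Gamma].
\]
Define a $\Gamma$-invariant bilinear form on $V_N$ by $\Phi(u,u')=\sum_{w'}\phi(\{u_{w'},u'_{w'}\})$, where $w'$ runs over the places of $NL$ above $p$.

Our chosen places of $\tL$ give localization maps $W^\pm\to V_N$. By \eqref{eq:rank} and Lemma \ref{lem:socle} we have $(W^\pm)^\Gamma=R\xi^\pm$. So these maps are injective on $\Gamma$-invariants, and hence injective. Their images contain $P$ and $Q$ respectively, viewed in $V=V_N^\Gamma$.

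For $u\in\cM^+$ and $u'\in\cM^-$, the value of $\phi$ on the global symbol $\{u,u'\}_{N\tL/L}$ is $[\tL:L]\,\Phi(u,u')$. Indeed, the characters $\nu^{-1}$ and $\nu$ cancel, so all places of $\tL$ over a given $w$ contribute equally. Since $p\nmid[\tL:L]$, the form $\Phi$ vanishes on $W^+\times W^-$.

The free $\kappa[\Gamma]$-module $V_N$ is injective, so it contains an injective hull $I^\pm$ of $W^\pm$. This hull is free of rank $\dim(W^\pm)^\Gamma=|G|$. By \eqref{eq:rank}, the codimension of $W^\pm$ in $I^\pm$ is less than $|\Gamma|/2$. Therefore $\Phi$ has rank less than $|\Gamma|$ on $I^+\times I^-$.

Choose $\widetilde P\in I^+$ and $\widetilde Q\in I^-$ with traces $P$ and $Q$. The matrix $(\Phi(\gamma\widetilde P,\gamma'\widetilde Q))_{\gamma,\gamma'\in\Gamma}$ is singular. It is the matrix of multiplication by an element of the local ring $\kappa[\Gamma]$, so that element has augmentation zero. By the projection formula, the augmentation is $\sum_\gamma\Phi(\gamma\widetilde P,\widetilde Q)=\phi(\{P,Q\})$.
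\end{proof}

\section{Points over anticyclotomic \texorpdfstring{$p$}{p}-extensions}\label{sec:5}

In the first three subsections $F$ is totally real. We call a character $\lambda$ \emph{self-dual} if $\lambda/\psi_M$ is anticyclotomic of finite order. Its theta series $\pi_\lambda$ is a cuspidal Hilbert modular form over $F$, of parallel weight two and trivial central character. We have $L(s,\lambda)=L(s,\lambda^c)$, with centre $s=1$.

\subsection{The choice of \texorpdfstring{$\nu$}{nu}}

\begin{lemma}\label{lem:nu}
Suppose that Setting \ref{set}{\rm(i)} holds and $[F:\Q]$ is even. After base change to a suitable totally real quadratic extension of $F$, there is $\nu$ as in {\rm(ii)} such that $L(1,\lambda)\ne0$ for every $\lambda$ in
\[
\Xi=\{\psi_M\omega\nu^{\pm1}:\ \omega\in\Hom(G,\overline\Q^\times)\}.
\]
\end{lemma}
\begin{proof}
We use the following theorem of Cornut and Vatsal \cite[Theorem 1.4]{CV07}. Let $\pi$ be cuspidal of parallel weight two, trivial central character and conductor $\mathfrak N$. Let $K'/F$ be a totally imaginary quadratic extension, unramified at $\mathfrak N$, with character $\epsilon'$. Suppose that $\pi\not\cong\pi\otimes\epsilon'$ and $(-1)^{[F:\Q]}\epsilon'(\mathfrak N)=1$. Let $\mathfrak l\nmid\mathfrak N$ be a prime. Then for all large $n$ there is a ring class character $\nu_1$ of $K'$ of conductor $\mathfrak l^n$, trivial on the torsion subgroup of the Galois group of the $\mathfrak l^\infty$-ring class tower, with $L(\frac12,\pi\times\nu_1)\ne0$.

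We apply this to the finitely many forms $\pi_\lambda$ with $\lambda=\psi_M\omega\nu_0^{\pm1}$. Their conductors are squares, since $M/F$ is unramified and the conductor of $\lambda$ is stable under $c$. Choose $K'$ in which all primes dividing $p$ or one of these conductors are inert. Then $K'\ne M$, and the hypotheses hold.

Let $\mathfrak l$ lie over a large rational prime $l$ that splits completely in $F$. The Galois group of the tower modulo torsion is $\Z_l$. Its characters of a given order are conjugate over the Hecke fields of our forms, because $l$ is unramified in those fields. Non-vanishing of central values is preserved by conjugation \cite{Shi78}. So every character $\nu_1$ of this $\Z_l$ of large enough order works for all the forms at once.

Replace $F$ by the maximal totally real subfield of $MK'$, and let $\nu$ be the restriction of $\nu_0\nu_1$ to $MK'$. The Rankin--Selberg values above are the required Hecke $L$-values over $MK'$. The character $\nu_1$ is locally trivial above $p$, since those primes are inert in $K'$. The rest of (ii) is inherited from $\nu_0$, because $l$ is prime to $p|G|$ and to the order of $\nu_0$.
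\end{proof}

\subsection{Heegner points}

We first record a consequence of Faltings' theorem that Galois maps between Tate modules are linear combinations of homomorphisms.
\begin{itemize}
\item[$(*)$] Let $B$ be an abelian variety over a number field $k$, and let $\lambda$ be a character occurring in $V_pB\otimes\Qp$. Suppose that a class in $H^1(k,\lambda)$ comes, over a finite extension of $k$, from points of some abelian variety. Then it comes from $B(k)\otimes\Qp$.
\end{itemize}

Let $\lambda$ be self-dual with $L(1,\lambda)\ne0$. We claim that there is an anticyclotomic $\eta$ of finite order such that $L(s,\lambda\eta^2)$ has a simple zero at $s=1$.

First twist $\lambda$ by a cubic character from Lemma \ref{lem:cft}, with $S$ containing the conductor of $\pi_\lambda$. This changes the local root number at the inert prime $\ell$ from $+1$ to $-1$ \cite{FQ73}, and it changes no other. A form with trivial central character and root number $-1$ has a quadratic twist with a simple central zero \cite[Theorem B]{FH95}. Say the twist is by $F(\sqrt b)$. Its character becomes, over $M$, the square of a character of $M(\sqrt[4]b)/M$. That extension is anticyclotomic since $\sqrt{-1}\in M$. A cubic character is also a square, so the claim follows.

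Put $\psi_0=\lambda\eta$ and $\pi=\pi_{\psi_0}$. Then $\psi_0^c\eta=\lambda^c$, and
\[
L(s-\tfrac12,\pi\times\eta)=L(s,\lambda\eta^2)L(s,\lambda^c)
\]
has a simple zero at $s=1$. We apply the Gross--Zagier formula of Yuan, Zhang and Zhang \cite[Theorems 1.2 and 1.3]{YZZ13}. It gives an abelian variety $A/F$ attached to $\pi$, a map to $A$ from a Shimura curve, and a point of that curve with CM by $M$, whose image $y_1$ has the following property. The $\eta$-component of $y_1$ has non-zero Kummer class in $H^1(M,\psi_0\eta)\oplus H^1(M,\lambda^c)$.

Since $L(1,\lambda)\ne0$, the CM abelian variety attached to $\lambda$ has finitely many $M$-points. This is Nekov\'a\v r's theorem \cite[Theorem B$'$]{Nek12}, as used in \cite[Corollary 1.2]{BHTY25}. By $(*)$, the Kummer class above lies in the first summand.

Let $H_\fn$ be the anticyclotomic ring class field of $M$ of conductor $\mathfrak c\fn$. Here $\mathfrak c$ is chosen so that $y_1$ and $\eta$ are defined over $H_1$. Enlarge $S$ to contain the primes dividing $\mathfrak c$ and the bad primes of the Shimura curve. For a Kolyvagin prime $\ell\nmid\fn$, the prime $\ell\cO_M$ splits completely in $H_\fn$. The extension $H_{\fn\ell}/H_\fn$ is cyclic, totally ramified above $\ell$, and of degree dividing $q_\ell+1$.

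The Hecke eigenvalue of $\pi$ at $\ell$ is zero. So the Frobenius $\Fr$ of $A$ modulo $\ell$ satisfies $\Fr^2=-q_\ell$. The CM points of higher conductor give points $y_\fn\in A(H_\fn)$ with the usual norm and congruence relations \cite[\S4]{Nek07}:
\begin{itemize}
\item[(H1)] the trace of $y_{\fn\ell}$ to $H_\fn$ is torsion;
\item[(H2)] $y_{\fn\ell}\equiv\Fr(y_\fn)$ modulo every prime above $\ell$.
\end{itemize}

By Faltings' theorem, there is $e_0\in\End(A_M)\otimes\Zp$ that is a non-zero multiple of the projector onto the $\psi_0$-part of $V_pA\otimes\Qp$. Its conjugate $e_1$ under $\Gal(M/F)$ is a multiple of the projector onto the $\psi_0^c$-part. We read the index of $e_i$ modulo $2$. Modulo a Kolyvagin prime we then have $e_{i+1}\Fr=\Fr\,e_i$. If $\fn$ has $i$ prime factors and $\chi$ is a character of $\Gal(H_\fn/M)$, put
\[
y_\fn(\chi)=e_i\sum_{\sigma\in\Gal(H_\fn/M)}\sigma y_\fn\otimes\eta\chi(\sigma)\in A(H_\fn)\otimes\Zp.
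\]
We have seen that $y_1(1)$ is not torsion. For odd $i$, a non-torsion $y_\fn(\chi)$ gives a non-zero Kummer class in $H^1(M,\lambda^c\chi)$. Applying $c$ gives one in $H^1(M,\lambda\chi^{-1})$.

\subsection{Propagation of non-vanishing}

Suppose now that $L(1,\lambda)\ne0$ for all $\lambda\in\Xi$. Make the construction above for each $\lambda\in\Xi$, with a common $S$ and $\mathfrak c$.

A \emph{chain} is a sequence of distinct Kolyvagin primes $\ell$, each with an extension $N^{(\ell)}/M$ as in Lemma \ref{lem:cft}. We require its degree $d_\ell>1$ to be a power of $p$, with $E[pd_\ell]\subset E(L_w)$ for $w\mid\ell$. Let $\fn$ be the product of the primes. The compositum $N$ of the $N^{(\ell)}$ is an $\fn$-extension inside $H_\fn$, and $\Gamma$ is the product of the groups $\Gal(N^{(\ell)}/M)$.

The \emph{defect} of the chain is the maximum, over $\lambda\in\Xi$, of the proportion of characters $\chi$ of $\Gamma$ for which $y_\fn(\chi)$ is torsion. The empty chain has defect zero.

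\begin{lemma}\label{lem:prop}
Let a chain, a linear form $a$ on $\Sel(\fn)$ and a real number $\tau>0$ be given. The chain can be extended by a prime inducing $a$ so that the defect grows by at most $\tau$.
\end{lemma}
\begin{proof}
Let $y=y_\fn(\chi)$ run over the non-torsion points, for all $\lambda$ and $\chi$. Say there are $J$ of them.

\emph{Choice of the prime.} The Kummer class $\delta y$ is non-zero. It takes values in a space on which $G_{H_\fn}$ acts by a character $\psi'\in\{\psi_0,\psi_0^c\}$. On $G_{H_\fn}$, this character differs from the trivial character, from the cyclotomic character and from $\psi'^c$.

The group $\Gal(\Omega/H_\fn)$ is an extension of an abelian group by a submodule of a power of $\Z_p(1)$. So $H^1(\Omega/H_\fn,\psi')=0$, and $\delta y$ is non-zero on $G_\Omega$. The homomorphisms $g\mapsto\delta y(g)$ and $g\mapsto\delta y(cgc)$ on $G_\Omega$ transform under conjugation by the distinct characters $\psi'$ and $\psi'^c$. Their sum $g\mapsto\delta y((cg)^2)$ is therefore non-zero. Its target is torsion-free, so its kernel is closed and nowhere dense.

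By Lemma \ref{lem:cheb}, some $g\in U_a$ avoids all $J$ kernels. Choose $m$ such that no $\delta y((cg)^2)$ is divisible by $p^m$ in $T_pA\otimes\Zp$, and such that $p^m$ kills each $A(H_\fn)\{p\}$. Then choose an integer $r>J(1+4m)/\tau$.

Take $\ell$ with $\Fr_\ell$ close enough to $cg$ that the following hold.
\begin{itemize}
\item The prime $\ell$ induces $a$.
\item Lemma \ref{lem:cft} gives an extension $N'/M$ of degree $p^r$, and $E[p^{r+1}]\subset E(L_w)$ for $w\mid\ell$.
\item The element $\Fr_\ell^2$ fixes each $A[p^m]$, and $\delta y(\Fr_\ell^2)\not\equiv0\pmod{p^m}$ for each $y$.
\end{itemize}
Write $q=q_\ell$, and let $v$ be the valuation on $\Zp$ with $v(p)=1$. By the last condition, the reduction $\bar y$ is not divisible by $p^m$ in $A(\F_{q^2})\otimes\Zp$. This module equals $A[q+1]\otimes\Zp$, so it is free over $\Zp/(q+1)$. Hence every element that kills $\bar y$ has valuation at least $v(q+1)-m$.

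\emph{Counting characters.} Fix $y=y_\fn(\chi)$, and put
\[
z=e_{i+1}\sum_{\sigma\in\Gal(H_{\fn\ell}/N')}\sigma y_{\fn\ell}\otimes\eta\chi(\sigma).
\]
By (H2) we have $\bar z=d\cdot\Fr(\bar y)$, where $d=[H_{\fn\ell}:H_\fn N']$ divides $(q+1)/p^r$. So every element that kills $\bar z$ has valuation at least $r-m$.

Let $\gamma$ generate $\Gal(H_{\fn\ell}/H_\fn)$. Then $\gamma^{p^r}z=z$. Let $Z\subset\mu_{p^r}$ be the set of eigenvalues of $\gamma$ that occur in $z$ modulo torsion. For a character $\chi'$ of $\Gal(N'/M)$, the point $y_{\fn\ell}(\chi\chi')$ is non-torsion exactly when $\chi'(\gamma)^{-1}\in Z$. By (H1), $1\notin Z$.

The element $\prod_{\zeta\in Z}(\gamma-\zeta)z$ is torsion. It is killed by $p^m$, because $A[p^\infty]$ is unramified at $\ell$ and so $A(H_{\fn\ell})\{p\}=A(H_\fn)\{p\}$. The element $\gamma$ lies in the inertia group, so it acts trivially after reduction. We obtain
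\[
\sum_{\zeta\in Z}v(1-\zeta)\ge r-2m.
\]
For $1\le j\le r$, the sum of $v(1-\zeta)$ over the primitive $p^j$-th roots of unity is $1$. Let $u_j$ be the proportion of these roots outside $Z$. Then $\sum_ju_j\le2m$. The proportion $b_j$ of all $p^j$-th roots of unity outside $Z$ is at most $p^{-j}+\sum_{j'\le j}p^{j'-j}u_{j'}$. Hence $\sum_{j=1}^rb_j\le1+4m$.

Now sum over the $J$ points $y$. By the choice of $r$, there is a single $j$ with $b_j\le\tau$ for all of them. Take $N^{(\ell)}$ to be the subextension of $N'$ of degree $p^j$.
\end{proof}

\begin{proposition}\label{prop:A}
In Setting \ref{set}, suppose that $F$ is totally real and $L(1,\lambda)\ne0$ for all $\lambda\in\Xi$. Then $\{P,Q\}$ is global for every good pair.
\end{proposition}
\begin{proof}
Choose every prime $\ell_i$ by Lemma \ref{lem:prop}, with $\tau=2^{-i}/(2|G|)$. The defect then stays below $1/(2|G|)$.

We claim that \eqref{eq:rank} holds whenever the chain has odd length. Fix a sign. More than $(|G|-\frac12)|\Gamma|$ pairs $(\omega,\chi)$ give a non-zero Kummer class in $H^1(M,\psi_M\omega\nu^{\pm1}\chi^{-1})$. By (H1), each such $\chi$ is ramified at every $\ell\mid\fn$. The restrictions of these classes to $H^1(N\tL,\psi_M)$ lie in distinct eigenspaces for $\Gal(N\tL/M)$, so they are linearly independent. By $(*)$ they come from $\cM^\pm\otimes_\cO\Qp$. This proves the claim.

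Now prescribe the forms as in Proposition \ref{prop:sel}, and stop at a large odd length. Suppose that some $s_\theta^\pm(\fn)$ equals $2$. Add two more primes, each inducing a form that is non-zero on all non-zero eigenspaces of $\Sel^+$ and $\Sel^-$. By Lemma \ref{lem:step}(2), the value $2$ becomes $0$, and every other value ends at most $1$. For that sign, the Selmer group embeds in a proper direct factor of $R$. So its dimension is at most $|G|-1$. The length is again odd, so this contradicts \eqref{eq:rank} and Lemma \ref{lem:socle}.

Hence all the $s_\theta^\pm(\fn)$ equal $1$, and Proposition \ref{prop:count} applies.
\end{proof}

\subsection{Points from parity}

\begin{proposition}\label{prop:B}
In Setting \ref{set}, suppose that $L=M$ and that {\rm(B)} holds. Then $\{P,Q\}$ is global for every good pair.
\end{proposition}
\begin{proof}
Here $R=\kappa$. By Poitou--Tate duality, the image of $\Sel(\fn)$ in the quadratic space $H_p$ is Lagrangian. So are $\cL^+$ and $\cL^-$. The parity relation between three Lagrangian subspaces gives
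\[
\dim\Sel^+(\fn)-\dim\Sel^-(\fn)\equiv\dim\cL^+/(\cL^+\cap\cL^-)\pmod2.
\]
The right side is the rank of the alternating form $h$ on $V$, so it is even. Proposition \ref{prop:sel} therefore yields $\fn$ with $\Sel^\pm(\fn)=\kappa\xi^\pm$. By Lemma \ref{lem:cheb} we may choose its primes so that $E[p^2]$ is rational over the completions of $M$.

The degree $[\tL:F]$ is prime to $p$. By Chebotarev's theorem, there is a prime $\mathfrak q\nmid p\fn$ of $F$ with two properties. It splits in $M$, with $\nu(\Fr_{\mathfrak q})\ne1$. Also $\fn\mathfrak q=(b)\mathfrak a^p$, where $b\in F^\times$ is a $p$-th power at all places above $p$. Then $N=M(\sqrt[p]b)$ is an $\fn$-extension of degree $p$.

Let $\chi\ne1$ be a character of $\Gamma$, and let $\varpi$ be a uniformizer of $\cO'=\cO[\mu_p]$. Put
\[
T'=T\otimes_{\cO_K\otimes\Z_p}\cO'(\nu^{\pm1}\chi),\qquad A'=T'\otimes\Q_p/\Z_p .
\]
Let $\Sigma\subset H^1(M,A')$ be the Bloch--Kato Selmer group. We claim that $\Sigma[\varpi]\cong\Sel^\pm(\fn)$. We have $H^1(M,A')[\varpi]=H^1(M,\kappa(\nu^{\pm1}))$, so it suffices to compare local conditions.

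Above $p$ the twist is trivial, and we get the Kummer image. At $w\nmid p$ we get the image of $H^0(M_w,A')/\varpi$. This is the unramified subgroup if $A'$ is unramified at $w$. At the other places outside $\fn$, the residual cohomology vanishes. At $\ell\mid\fn$ we have $H^0(M_\ell,A')=A'[\varpi]$, and the action on $A'[\varpi^2]$ is through $\chi$. So the image is spanned by $(\chi-1)/\varpi$, which is transverse. This proves the claim.

The lattice $\mathrm{Ind}_M^FT'$ has rank two and cyclotomic determinant, so it is symplectically self-dual. By Flach's theorem \cite{Fla90}, the quotient of $\Sigma$ by its divisible part carries a perfect skew-symmetric pairing compatible with $\cO'$. Since $p$ is odd and $\dim\Sigma[\varpi]=1$, the group $\Sigma$ has corank one.

By (B), applied to $N\tL$, the character $\chi^{-1}$ occurs in $\cM^\pm\otimes_\cO\Qp$. This holds for all $\chi\neq1$, so $\rk\cM^\pm\ge p-1>p/2$. Proposition \ref{prop:count} applies.
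\end{proof}

\section{The local-to-global principle}\label{sec:6}

It remains to express an arbitrary element of $\ker h$ through a good pair.

\begin{proof}[Proof of Theorem \ref{thm:modp}]
Under (B), put $F=L\cap\mathbb R$, so that $M=FK=L$.

Under (A), let $\Q^{\rm tr}$ be the field of totally real numbers, and put $F=L\cap\Q^{\rm tr}$ and $M=FK$. The extension $L/F$ is Galois, and its group is generated by complex conjugations. The field $K\Q^{\rm tr}$ contains every CM field. So $\mu_{4p}\subset M$, and $G\cong\Gal(L\Q^{\rm tr}/K\Q^{\rm tr})$ is abelian. The group $G$ is generated by the products $cc'$ with $c'$ a complex conjugation, and $c$ inverts these. Thus $L/M$ is anticyclotomic.

Let $z\in\cD(L)/\fp$ satisfy $h(z)=0$, and write $z=\sum_i\{P_i,Q_i\}_{k_i/L_{w_i}}$. By Lemma \ref{lem:nondeg}, there is a local symbol $\{P_0,Q_0\}_{k_0/L_{w_0}}$ on which $h$ is non-zero. We add the two zero terms $\{P_0,0\}$ and $\{0,Q_0\}$ to the sum.

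By weak approximation and Krasner's lemma, there is an extension $F'/F$ of even degree with the following properties.
\begin{itemize}
\item Every real place of $F$ splits completely. We embed $F'$ in $\mathbb R$ over $F$.
\item If a finite place $v$ divides $p$ or ramifies in $L$, then every completion of $F'$ above $v$ contains the completion of $L$ above $v$.
\item The fields $k_i$, one for each term of the sum, are the completions of $F'$ at distinct places.
\end{itemize}
Then $F'$ is linearly disjoint from $L$, and $(F',MF',LF')$ satisfies Setting \ref{set}(i). The embeddings of $L$ and $F'$ in $k_i$ define a place of $LF'$ above $w_i$ with completion $k_i$. Put $P_i$ and $Q_i$ at these places, and zero elsewhere. This is a good pair over $LF'$, and its symbol has norm $z$.

Under (B), take $\nu=\nu_0$ and apply Proposition \ref{prop:B}. Under (A), the field $F'$ is totally real of even degree. Make the quadratic base change of Lemma \ref{lem:nu}. The pair stays good, and the norm of its symbol becomes $2z$. Now apply Proposition \ref{prop:A}. In both cases, taking norms shows that $z$ lies in the image of $K_2(L;E)$.
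\end{proof}

Together with Propositions \ref{prop:laws} and \ref{prop:reduce}, this gives the following precise form of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $p$ be odd and unramified in $K$. If $p$ is inert, assume that $L$ is Galois over a totally real subfield. If {\rm(A)} or {\rm(B)} holds, then \eqref{eq:F2} is exact for $X=E\times E$, and there is an exact sequence
\[
\varprojlim_nF^2(X)/p^n\xrightarrow{\ \Delta\ }\varprojlim_nF^2_{\A}(X)/p^n\longrightarrow\cB(L)^\vee\longrightarrow0.
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:E}]
By \cite[Corollary 2.4.1]{RS00}, we have $\CH_0(E^d_k)=\bigoplus_IK_{|I|}(k;E)$, where $I$ runs over the subsets of $\{1,\dots,d\}$. The summands with $|I|\ge2$ form $F^2$. The projections are integer combinations of push-forwards along coordinate maps. So they preserve orthogonality to Brauer groups, and we may treat each summand separately.

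For $|I|=0$ the claim is class field theory. For $|I|=1$ it is the Cassels--Tate exact sequence \cite[I, \S6]{Mil06}, given the finiteness of $\Sha(E/L)\{p\}$. For $|I|=2$ it is Theorem \ref{thm:main}.

Let $|I|\ge3$ and let $p$ split. Consider a symbol $\{P_1,P_2,P_3,\dots\}$ of points over a non-archimedean local field $k$. By Lemmas \ref{lem:alt} and \ref{lem:norm}, the symbol $\{P_1,P_2\}$ is a norm from $k(p^{-1}P_3)$ modulo $p$. By the projection formula, the full symbol is divisible by $p$. So these summands contribute nothing to the middle term.
\end{proof}

\begin{remark}\label{rmk}
Conjecture (E) for $E\times E$ is not proved here in full. For $p=2$, Lemma \ref{lem:alt} does not show that symbols are alternating. If $p$ ramifies in $K$, then $\iota=\bar\iota$ and $\cL^+=\cL^-$, so there are no good pairs. For inert $p$, the Galois hypothesis on $L$ is needed only because we lack an analogue of Lemma \ref{lem:norm}. Condition (A) is used only to make $F$ totally real, so that Shimura curves are available.
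\end{remark}

\begin{example}\label{ex}
Let $E$ be the curve $y^2=x^3-9$ over $K=\Q(\sqrt{-3})$, and let $p=7=\pi\bar\pi$. Then $|\bar E(\F_7)|=7$. The curve has rank zero over $K$, so there is no point from which to start the constructions of \cite{GK24,Wil25}. Let $F$ be any totally real field of degree $m$ in which $7$ splits completely. The local groups below are computed in \cite[\S3.4]{Wil25}.

For $L=FK(E[\pi])$, the middle term of \eqref{eq:F2} is $(\Z/7)^m$ and $\cB(L)=0$. By Theorem \ref{thm:main}, $\Delta$ is surjective.

For $L=FK(E[7])$, there are $12m$ places above $7$, each with completion $\Q_7(\mu_7)$. The middle term is $(\Z/7)^{12m}$, and $\cB(L)\cong(\Z/7)^2$. So $\varepsilon\ne0$, and the global zero-cycles fill out its kernel $(\Z/7)^{12m-2}$.
\end{example}

\end{document}
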